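\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\RR}{\mathbb R}
\newcommand{\NN}{\mathbb N}
\newcommand{\fra}{\mathfrak a}
\newcommand{\frh}{\mathfrak h}
\newcommand{\Sw}[1]{\mathfrak S_{#1,\infty}}
\newcommand{\So}[1]{\mathfrak S^{(0)}_{#1,\infty}}
\newcommand{\AN}{A_{\rm N}}
\newcommand{\AD}{A_{\rm D}}
\newcommand{\HD}{H_{\rm D}}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Resolvent differences with rough data]{Sharp spectral estimates and
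Weyl asymptotics for resolvent differences of elliptic operators with rough data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The singular values of the difference of the Robin and Neumann resolvents of a
second order elliptic operator in $n$ dimensions are shown to be
$O(k^{-3/(n-1)})$ for bounded measurable coefficients and for a class of domains
that contains all bounded and exterior Lipschitz domains. For $n\ge5$ this
estimate holds if and only if the Robin coefficient belongs to $L^{(n-1)/3}$. For
$n=4$ the optimal Orlicz class is $L\log L$, and for $n=2,3$ it is $L^1$. If the
boundary is rectifiable and the coefficients have boundary values, Weyl
asymptotics hold in these classes, and also for the difference of the Dirichlet
and Neumann resolvents. The results extend to $\delta$ and $\delta'$-interactions.
\end{abstract}

\maketitle

\section{Introduction}

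When the boundary condition of an elliptic operator is changed, the resolvent
changes by a compact operator whose singular values $s_k$ decay at a rate governed
by the dimension of the boundary. Let $\Omega\subset\RR^n$, $n\ge2$, be a domain
with compact boundary $\Sigma$, put $d=n-1$, and consider
\[
  \mathcal L=-\operatorname{div}(a\nabla\,\cdot\,)+V .
\]
We denote by $\AD$, $\AN$ and $A_\beta$ the realizations of $\mathcal L$ with
Dirichlet, Neumann and Robin boundary conditions, the last being
$\partial u/\partial\nu_{\mathcal L}+\beta u=0$.

M.\,Sh.~Birman \cite{B62} obtained the bound $s_k=O(k^{-2/d})$ for the resolvent
difference of $\AN$ and $\AD$. The asymptotics for smooth data are due to
G.~Grubb \cite{G74} and to Birman and M.\,Z.~Solomyak \cite{BS80}. In \cite{G14}
they were extended to coefficients in $W^1_q$, $q>n$, and to a class of boundaries
that includes $C^{3/2+\eps}$. Robin operators are closer to $\AN$ than $\AD$ is.
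Improving on \cite{BLLLP}, J.~Behrndt, M.~Langer and V.~Lotoreichik \cite{BLL}
proved that
\begin{equation}\label{main}
  s_k\bigl((\AN-\lambda)^{-1}-(A_\beta-\lambda)^{-1}\bigr)=O(k^{-3/d})
\end{equation}
if $\Sigma$ and $a$ are $C^\infty$ and $\beta$ is a bounded, possibly non-local,
operator that leads to a self-adjoint realization with $H^2$-regularity. For
smooth data and piecewise H\"older functions $\beta$ the asymptotics were found in
\cite{G11}. Smooth $\delta$ and $\delta'$-interactions were treated in
\cite{BGLL}.

The most general results on \eqref{main} that we know are those of G.~Rozenblum
\cite{R24}. There the coefficients of $\mathcal L$ are smooth, and $\beta$ may be
unbounded but defines a bounded form on $H^1$. In the Lebesgue scale this means
$\beta\in L^d(\Sigma)$ for $n\ge3$. Asymptotics are proved in \cite{R24} for
$\delta$-interactions on Lipschitz and rectifiable sets. For the Robin problem
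they require a smooth boundary, a restriction that is pointed out in that paper.

In the present paper the smoothness assumptions are removed and the optimal class
of functions $\beta$ is determined. We work on uniform domains with Ahlfors regular
boundary, which include all bounded and exterior Lipschitz domains, and $a$ is
merely bounded, measurable and uniformly elliptic. In Theorem~\ref{th.nonlocal}
we prove \eqref{main} for all the non-local boundary conditions of \cite{BLL},
as well as Birman's bound. For local conditions the relevant Young function is
\begin{equation}\label{Phi}
  \Phi(t)=\begin{cases} t,& n=2,3,\\ t\log(e+t),& n=4,\\ t^{d/3},& n\ge5.\end{cases}
\end{equation}
Suppose that the negative part of $\beta$ has relative form bound less than one,
so that $A_\beta$ is defined. Theorem~\ref{th.robin} says that
\[
  \Phi(|\beta|)\in L^1(\Sigma)\quad\Longrightarrow\quad\eqref{main}
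  \quad\Longrightarrow\quad \beta\in L^{d/3}(\Sigma).
\]
For $n\ge5$ this is a complete characterization. For $n\le4$ the second implication
cannot be reversed. In fact, by Theorem~\ref{th.optimal}, in no dimension can
$\Phi$ be replaced by a function of smaller order. These results appear to be new
even for the Laplacian in a ball. For $n\le4$ we do not obtain a condition that is
both necessary and sufficient.

If $\Sigma$ is rectifiable and $a$ has boundary values almost everywhere, for
instance if $\Omega$ is Lipschitz and $a$ is continuous on $\ov\Omega$, then
Theorem~\ref{th.weyl} gives Weyl asymptotics for all $\beta$ with
$\Phi(|\beta|)\in L^1(\Sigma)$. For the Laplacian they read
\[
  \lim_{k\to\infty}k^{3/d}s_k\bigl((\AN-\lambda)^{-1}-(A_\beta-\lambda)^{-1}\bigr)
  =\frac12\Bigl(c_d\int_\Sigma|\beta|^{d/3}\Bigr)^{3/d},
\]
where $c_d$ is $(2\pi)^{-d}$ times the volume of the unit ball in $\RR^d$. The
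same theorem gives the asymptotics for the pair $\AN$, $\AD$. Without an assumption
on $a$ the limit need not exist (Remark~\ref{re.nolimit}).

Elliptic $H^2$-regularity is not available here, and we use heat kernel bounds
instead. Several ideas are borrowed. The splitting in
Proposition~\ref{pr.cwikel} is an adaptation of Cwikel's argument \cite{Cw}, and
the role of $L\log L$ in a critical dimension goes back to Solomyak \cite{So}.
Exponential weights are used as in \cite{Da}. The second order expansion of the
resolvent in Lemma~\ref{le.krein} is the one used in \cite{R24}, and the passage
to unbounded weights is the approximation method of Birman and Solomyak. Comparison
with a half-space at almost every boundary point was used for heat traces in
\cite{Br}; see also \cite{FL}. The related Weyl law for the Steklov problem on
Lipschitz domains was proved, by another method, in \cite{R23}.

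Section~\ref{sec2} contains the setting, two lemmas on singular values and the
facts on heat kernels that we quote. In Section~\ref{sec3} we estimate the trace
operator and compare the Robin resolvent with its first order approximation. The
main theorems are proved in Sections~\ref{4.1} and~\ref{4.2}, and
Section~\ref{4.3} deals with $\delta$ and $\delta'$-interactions.

\section{Preliminaries}\label{sec2}

\subsection{Domains and realizations}

Let $\rho(x)=\dist(x,\Sigma)$ and let $\sigma$ be the $d$-dimensional Hausdorff
measure on $\Sigma$. The letters $c,C$ denote positive constants. The following is
assumed throughout.

\begin{assumption}\label{as1}
(i) The domain $\Omega$ is uniform: any $x,y\in\Omega$ can be joined in $\Omega$
by a curve of length at most $C|x-y|$ whose points $w$ satisfy
$\rho(w)\ge c\min\{|w-x|,|w-y|\}$.

(ii) The boundary $\Sigma\ne\varnothing$ is compact, and
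$cr^d\le\sigma(B(z,r))\le Cr^d$ for $z\in\Sigma$, $0<r\le1$.

(iii) The matrix function $a$ is measurable, real and symmetric with
$\Lambda^{-1}\le a\le\Lambda$, and $V\in L^\infty(\Omega)$ is real.
\end{assumption}

It follows that $\sigma(B(x,r))\le Cr^d$ and $|\{\rho<r\}|\le C(r+r^n)$ for all
$x\in\RR^n$ and $r>0$, and that $|\Omega\cap B(x,r)|\ge cr^n$ for
$x\in\ov\Omega$, $r\le1$. There is a bounded extension operator
$H^1(\Omega)\to H^1(\RR^n)$ \cite{J}. By the trace theorem in \cite{JW}, the limit
$\tau u(z)$ of the means of $u$ over $\Omega\cap B(z,r)$, $r\to0$, exists
$\sigma$-a.e.\ and defines a bounded operator
$\tau\colon H^1(\Omega)\to L^2(\Sigma)$ that vanishes on $H^1_0(\Omega)$. We shall
see in Corollary~\ref{co.trace} that $\tau$ is compact.

Put $\fra_0[u,v]=\int_\Omega\langle a\nabla u,\nabla v\rangle$ and
$\fra[u,v]=\fra_0[u,v]+(Vu,v)$. By a \emph{realization} of $\mathcal L$ we mean
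the self-adjoint operator of a closed semibounded form $\mathfrak t$ such that
$H^1_0(\Omega)\subset\dom\mathfrak t\subset H^1(\Omega)$ and
$\mathfrak t[u,v]=\fra[u,v]$ whenever $v\in H_0^1(\Omega)$. The operators $\AN$
and $\AD$ correspond to $\fra$ on $H^1(\Omega)$ and $H^1_0(\Omega)$.

A measurable function $\beta=\beta_+-\beta_-\colon\Sigma\to\RR$ is called
\emph{admissible} if, for some $\theta<1$ and $\mu\ge1$,
\begin{equation}\label{adm}
  \int_\Sigma\beta_-|\tau u|^2d\sigma\le\theta\bigl(\fra_0[u]+\mu\|u\|^2\bigr),
  \qquad u\in H^1(\Omega).
\end{equation}
Then $\beta_-\in L^1(\Sigma)$, and $A_\beta$ is the realization given by the form
$\fra[u]+\int\beta|\tau u|^2d\sigma$ on
$\{u\in H^1(\Omega)\colon\beta_+^{1/2}\tau u\in L^2(\Sigma)\}$.

As in \cite{BLL}, let $\Theta$ be a self-adjoint relation in $L^2(\Sigma)$ with
$0\notin\sigma_{\rm ess}(\Theta)$. Then $\ker\Theta$ is finite-dimensional. The
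operator part of $\Theta^{-1}$, extended by zero to $\ker\Theta$, is a bounded
self-adjoint operator $B$. Let $A_\Theta$ be given by the form
$\fra[u]-(B\tau u,\tau u)$ on $\{u\in H^1(\Omega)\colon\tau u\perp\ker\Theta\}$.
For smooth data, Green's identity shows that the operator $A_\Theta$ of \cite{BLL}
is a restriction of this one. The two therefore agree whenever the former is
self-adjoint.

Finally, let $A_0$ be the Neumann operator with $V=0$. For a parameter $\mu\ge1$
we write $H,\HD,H_\beta,H_\Theta$ for the above realizations with $V$ replaced by
$\mu$. Thus $H=A_0+\mu$, with form $\frh$. Constants may depend on $\mu$ unless
the contrary is stated.

\subsection{Operator ideals and singular values}

We write $T\in\Sw r$ if $s_k(T)=O(k^{-r})$ and $T\in\So r$ if $s_k(T)=o(k^{-r})$.
Let $\|T\|_p=(\sum_k s_k(T)^p)^{1/p}$. By $N(s;T)$ we denote the number of singular
values greater than $s$ and, if $T=T^*$, by $N_\pm(s;T)$ the number of eigenvalues
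of $\pm T$ greater than $s$.

The following facts are standard; see \cite[Chapter~11]{BS87}. H\"older's
inequality holds for all $\|\cdot\|_p$, and $\|\cdot\|_p^p$ is subadditive for
$p\le1$. We have $s_{k+l-1}(T+T')\le s_k(T)+s_l(T')$ and
$s_{k+l-1}(TT')\le s_k(T)s_l(T')$. Hence
$\Sw r\cdot\Sw{r'}\subset\Sw{r+r'}$, and the product of an element of $\Sw r$ and a
compact operator lies in $\So r$. For self-adjoint operators,
\begin{equation}\label{weyl}
  N_\pm(s+s';T+T')\le N_\pm(s;T)+N(s';T').
\end{equation}
Perturbations from $\So r$ do not change the upper and lower limits of
$s^{1/r}N(s;T)$ as $s\to0$. In the self-adjoint case the same holds for
$s^{1/r}N_\pm(s;T)$.

\begin{lemma}\label{le.dyadic}
Let $\gamma>0$, $p\le1$ and $d/p>\gamma$. If $\|T_j\|\le C2^{-\gamma j}$ and
$\|T_j\|_p\le C2^{-\gamma j+jd/p}$ for $j\ge0$, then
$\sum_jT_j\in\Sw{\gamma/d}$.
\end{lemma}

\begin{proof}
For $k=2^{Jd}$ the $k$-th singular value of the sum is at most
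\[
  k^{-1/p}\Bigl\|\sum_{j\le J}T_j\Bigr\|_p+\sum_{j>J}\|T_j\|\le C2^{-\gamma J}.
  \qedhere
\]
\end{proof}

The next lemma reduces eigenvalue asymptotics to the computation of traces.

\begin{lemma}\label{le.tauber}
Let $\gamma>0$, let $\varkappa$ be a finite measure on $\Sigma$ and let $f$ be a
bounded real measurable function on $\Sigma$. Let $X$ and $X_h$, $0<h\le1$, be
compact self-adjoint operators with
\begin{equation}\label{t1}
  \|X_h\|\le Ch^\gamma,\qquad s_k(X-X_h)\le Ch^{-2}k^{-(\gamma+2)/d}.
\end{equation}
Suppose that, for all sufficiently large integers $m$,
\begin{equation}\label{t2}
  \lim_{h\to0}h^d\tr(h^{-\gamma}X_h)^m
  =(2\pi)^{-d}\int_\Sigma\int_{\RR^d}
  \frac{f(z)^m}{(1+|\xi|^2)^{m\gamma/2}}\,d\xi\,d\varkappa(z).
\end{equation}
Then $\lim_{s\to0}s^{d/\gamma}N_\pm(s;X)=c_d\int f_\pm^{d/\gamma}d\varkappa$.
\end{lemma}

\begin{proof}
Fix a large even $m$ and form the measures $h^d\sum_xx^m\delta_x$, where $x$ runs
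through the eigenvalues of $h^{-\gamma}X_h$. They are supported in a fixed
interval and all their moments converge. By the Weierstrass theorem they converge
weakly. The limit is read off from \eqref{t2} and has no atoms. Hence, for every
$\eps>0$,
\[
  h^dN_\pm(\eps h^\gamma;X_h)\to W_\pm(\eps):=
  c_d\int\bigl((f_\pm/\eps)^{2/\gamma}-1\bigr)_+^{d/2}d\varkappa .
\]
Clearly $\eps^{d/\gamma}W_\pm(\eps)\to c_d\int f_\pm^{d/\gamma}d\varkappa$ as
$\eps\to0$. Now let $s=\eps h^\gamma$ and $0<\delta<1$. By \eqref{t1},
\[
  s^{d/\gamma}N(\delta s;X-X_h)\le
  C\delta^{-d/(\gamma+2)}\eps^{d/\gamma-d/(\gamma+2)} .
\]
By \eqref{weyl}, $N_\pm(s;X)$ lies between
$N_\pm((1+\delta)s;X_h)-N(\delta s;X-X_h)$ and
$N_\pm((1-\delta)s;X_h)+N(\delta s;X-X_h)$. Let $h\to0$, then $\eps\to0$, and
finally $\delta\to0$.
\end{proof}

\subsection{Heat kernels and cut-off functions}

On a uniform domain the Neumann heat equation satisfies the parabolic Harnack
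inequality up to the boundary; see \cite[Theorem~3.10]{GS} and also \cite{Mu}.
Consequently, the kernel of $e^{-tA_0}$ is non-negative, is bounded by
$C\min\{t,1\}^{-n/2}e^{-c|x-y|^2/t}$, and is H\"older continuous on
$\ov\Omega\times\ov\Omega$. For the kernel $p_t$ of $e^{-tH}$ we obtain, with some
$\alpha>0$,
\begin{align}
  0\le p_t(x,y)&\le Ct^{-n/2}e^{-c|x-y|^2/t}, && t>0,\label{gauss}\\
  |p_t(x,y)-p_t(x',y)|&\le Ct^{-n/2}\bigl(|x-x'|/\sqrt t\,\bigr)^\alpha,
  && 0<t\le1.\label{hoelder}
\end{align}
The kernel $p^{\rm D}_t$ of $e^{-t\HD}$ satisfies $0\le p_t^{\rm D}\le p_t$
\cite[Chapter~4]{Ou} and the interior H\"older estimates of \cite{Mo}. From
\eqref{gauss} and the Schur test we get, for all $t>0$,
\begin{equation}\label{schur}
  \sup_y\int_\Sigma p_t(z,y)\,d\sigma(z)\le Ct^{-1/2},\qquad
  \|\tau e^{-tH}\|\le Ct^{-1/4}.
\end{equation}

We also use finite propagation speed: $\cos(t\sqrt{A_0})$ and $\cos(t\sqrt H)$
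enlarge supports by at most $\sqrt\Lambda\,|t|$. This is equivalent to the
Davies--Gaffney estimate; see \cite{Si}. Fix an even, non-negative, smooth function
$\omega$ with integral one and support in $\{|t|<1/(8\sqrt\Lambda)\}$, and put
$F(x)=\int\omega(t)\cos(tx)\,dt$. Then $F$ is a Schwartz function, $F\ge1/2$ on
$[0,2]$, and $F(r\sqrt{A_0})$ and $F(r\sqrt H)$ enlarge supports by at most $r/8$.

\begin{lemma}\label{le.cutoff}
For $z\in\Sigma$ and $0<r\le1$ there is a real function $\phi_{z,r}\in\dom A_0$
that equals $1$ in $\Omega\cap B(z,r/2)$, vanishes outside $B(z,r)$, and satisfies
\[
  |\phi_{z,r}|\le C,\qquad\|A_0\phi_{z,r}\|\le Cr^{n/2-2}.
\]
The function $A_0\phi_{z,r}$ vanishes outside $B(z,r)\setminus B(z,r/2)$.
\end{lemma}

\begin{proof}
Take a Lipschitz function $0\le\chi\le1$ that equals $1$ on $B(z,5r/8)$ and
vanishes outside $B(z,7r/8)$. Set $\phi=F(r\sqrt{A_0})\chi$. Then $\phi$ vanishes
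outside $B(z,r)$, and the bound for $A_0\phi$ follows from the spectral theorem.
We have $\phi=(1+r^2A_0)^{-n}\psi$ with $\|\psi\|\le Cr^{n/2}$. By the heat kernel
bound, $(1+r^2A_0)^{-n}$ maps $L^2$ to $L^\infty$ with norm at most $Cr^{-n/2}$.
Hence $|\phi|\le C$.

Let $g\in C_0^\infty(\Omega\cap B(z,r/2))$ and $v(t)=\cos(t\sqrt{A_0})g$. For
$|t|<r/(8\sqrt\Lambda)$ the function $v(t)$ is supported where $\chi=1$, so that
$\partial_t^2(v(t),\chi)=-\fra_0[v(t),\chi]=0$. Since $v$ is even,
$(v(t),\chi)=\int g$ for these $t$. Thus $(g,\phi)=\int g$, which means that
$\phi=1$ in $\Omega\cap B(z,r/2)$. The last assertion holds because $A_0$ is local.
\end{proof}

\section{The trace operator and Krein-type inequalities}\label{sec3}

\subsection{Independence of the potential and the spectral parameter}

For $\kappa\ge0$ let $\Pi_\kappa$ be the orthogonal projection in $L^2(\Omega)$
onto the closure of the set of all $u\in H^1(\Omega)$ with
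$\frh[u,v]+\kappa^2(u,v)=0$ for $v\in H^1_0(\Omega)$. Take $v=\eta^2u$ with
$\eta=\min\{1,(2\rho/R-1)_+\}$. This gives
$(\mu+\kappa^2)\|\eta u\|^2\le4\Lambda R^{-2}\|u\|^2$, and hence
\begin{equation}\label{cacc}
  \|\one_{\{\rho\ge R\}}\Pi_\kappa\|\le CR^{-1}(\mu+\kappa^2)^{-1/2},\qquad R>0.
\end{equation}

\begin{lemma}\label{le.reduce}
Let $A_1,A_2$ be realizations of $\mathcal L$ and let $\lambda$ belong to both
resolvent sets. Let $H_1,H_2$ be obtained by replacing $V$ with $\mu$, where $\mu$
is so large that both are positive definite. Put $D=H_1^{-1}-H_2^{-1}$ and
$D'=(A_1-\lambda)^{-1}-(A_2-\lambda)^{-1}$. Then $D\in\Sw r$ if and only if
$D'\in\Sw r$, and in this case $D'-D\in\So r$.
\end{lemma}

\begin{proof}
With $W=V-\mu-\lambda$ we have $A_j-\lambda=H_j+W$ and
\begin{equation}\label{shift}
  D'=\bigl(1-(H_1+W)^{-1}W\bigr)\,D\,\bigl(1-W(H_2+W)^{-1}\bigr).
\end{equation}
The outer factors are boundedly invertible, which gives the equivalence. Since
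$D=\Pi_0D\Pi_0$, it remains to show that $\Pi_0W(H_2+W)^{-1}$ and
$\Pi_0\ov W(H_1+\ov W)^{-1}$ are compact. The resolvents map $L^2(\Omega)$
boundedly into $H^1(\Omega)$, so they become compact after multiplication by
$\one_{\{\rho<R\}}$. By \eqref{cacc} the remainders tend to zero in norm as
$R\to\infty$.
\end{proof}

\subsection{Singular values of the trace operator}

For $j\ge0$ let $E_j$ be the spectral projection of $H$ for $[4^j,4^{j+1})$. Let
$P$ be the orthogonal projection in $L^2(\Omega)$ onto
$(H^{1/2}H_0^1(\Omega))^\perp$. Since $\HD^{-1}f$ is the $\frh$-orthogonal
projection of $H^{-1}f$ onto $H^1_0(\Omega)$, we have
\begin{equation}\label{DP}
  D_\infty:=H^{-1}-\HD^{-1}=H^{-1/2}PH^{-1/2}.
\end{equation}

\begin{lemma}\label{le.pieces}
Let $p=2/\ell$ with $\ell\in\NN$, and let $b\in L^2(\Sigma)$. Then
\[
  \|\tau E_j\|\le C2^{j/2},\qquad
  \|b\tau E_j\|_p\le C_p\|b\|_{L^2}2^{j/2+jd/p},\qquad
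  \|PE_j\|_p\le C_p2^{jd/p}.
\]
\end{lemma}

\begin{proof}
Put $h=2^{-j}$, $t=h^2$ and $w=e^{\rho/h}$. As $\|e^{2tH}E_j\|\le e^8$, the first
bound follows from \eqref{schur}.

The operator $w^{-\ell}e^{-tH}$ is the product of the integral operators
$w^{-i}e^{-tH/\ell}w^{i-1}$, $i=\ell,\dots,1$. Since $\rho$ is $1$-Lipschitz,
\eqref{gauss} bounds each of their kernels by
$Ch^{-n}e^{-\rho(x)/h}e^{-c|x-y|^2/h^2}$. The squared Hilbert--Schmidt norm of each
factor is thus at most $Ch^{-n}\int e^{-2\rho/h}\le Ch^{-d}$. H\"older's
inequality yields
\begin{equation}\label{weighted}
  \|w^{-\ell}E_j\|_{2/\ell}\le C\|w^{-\ell}e^{-tH}\|_{2/\ell}\le Ch^{-d\ell/2}.
\end{equation}
Because $\rho(y)\le|z-y|$ for $z\in\Sigma$, the operator with kernel
$b(z)p_t(z,y)w(y)^{\ell-1}$ has Hilbert--Schmidt norm at most
$C\|b\|_{L^2}h^{-n/2}$. Its product with $w^{1-\ell}E_je^{tH}$ is $b\tau E_j$. The
second bound now follows from \eqref{weighted} with $\ell-1$ in place of $\ell$;
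for $\ell=1$ the operator norm of $E_je^{tH}$ is used instead.

For $f\in L^2(\Omega)$ the function $F(h\sqrt H)\one_{\{\rho\ge h\}}f$ lies in
$H^1(\Omega)$ and vanishes near $\Sigma$. It therefore belongs to $H^1_0(\Omega)$
and is annihilated by $PH^{1/2}$. Hence
\[
  PE_j=PH^{1/2}F(h\sqrt H)\cdot\one_{\{\rho<h\}}E_j\cdot
  H^{-1/2}F(h\sqrt H)^{-1}E_j .
\]
The outer factors have norms at most $C/h$ and $2h$, and \eqref{weighted} applies
to the middle one.
\end{proof}

Lemmas~\ref{le.dyadic} and~\ref{le.pieces}, with $\ell$ large, and \eqref{DP} give
the following.

\begin{corollary}\label{co.trace}
For $m\in\NN$ we have $\tau H^{-m/2}\in\Sw{(2m-1)/(2d)}$ and
$PH^{-m/2}\in\Sw{m/d}$. In particular, $D_\infty\in\Sw{2/d}$ and
$D_\infty H^{-1}\in\Sw{4/d}$.
\end{corollary}

We abbreviate $S=\tau H^{-1/2}$ and $K=\tau H^{-1}$. Let $L^\Phi(\Sigma)$ be the
Orlicz space of \eqref{Phi}, with norm
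$\|\beta\|_\Phi=\inf\{t>0\colon\int\Phi(|\beta|/t)\,d\sigma\le1\}$. A function
$\beta$ belongs to it if and only if $\Phi(|\beta|)\in L^1(\Sigma)$, and then the
truncations $\beta_M=\max\{-M,\min\{\beta,M\}\}$ converge to $\beta$ in norm.

\begin{proposition}\label{pr.cwikel}
If $\beta\in L^\Phi(\Sigma)$, then
$s_k(|\beta|^{1/2}K)\le C\|\beta\|_\Phi^{1/2}k^{-3/(2d)}$. Hence the operator
$X[\beta]$ with the form $\int\beta|Kf|^2d\sigma$ satisfies
$s_k(X[\beta])\le C\|\beta\|_\Phi k^{-3/d}$.
\end{proposition}

\begin{proof}
By monotone convergence and homogeneity we may assume that $\beta$ is bounded and
$\int\Phi(|\beta|)\le1$. Let $b=|\beta|^{1/2}$, so that $\|b\|_{L^2}\le1$. Let
$b_0$ be the part of $b$ where $|\beta|\le1$ and, for $i\ge1$, let $b_i$ be the
part where $8^{i-1}<|\beta|\le8^i$. Put $K_j=KE_j$. For $J\ge0$ and $k=2^{Jd}$
write
\[
  bK=\sum_{j\le J}bK_j+\sum_{i\ge1}\sum_{l=1}^{i}b_iK_{J+l}
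  +\sum_{l\ge1}\sum_{i\ge0}b_iK_{J+i+l}=:Y_1+Y_2+Y_3 .
\]
Lemma~\ref{le.pieces} with $p=1/2$ gives
$s_k(Y_1)\le k^{-2}\|Y_1\|_{1/2}\le C2^{-3J/2}$.

The terms of $Y_2$ are orthogonal in the Hilbert--Schmidt class. By the same lemma
with $p=2$,
\[
  \|Y_2\|_2^2\le C2^{(d-3)J}\sum_{i\ge1}\int b_i^2\,d\sigma\sum_{l=1}^i2^{(d-3)l}
  \le C2^{(d-3)J}\int\Phi(|\beta|)\,d\sigma .
\]
Here we used that the sum over $l$ is $O(1)$ for $d<3$, equals $i$ for $d=3$, and
is $O(8^{i(d-3)/3})$ for $d>3$. Thus
$s_k(Y_2)\le k^{-1/2}\|Y_2\|_2\le C2^{-3J/2}$.

For fixed $l$ the terms of $Y_3$ have orthogonal ranges, and so do their adjoints.
Therefore
\[
  \|Y_3\|\le C\sum_{l\ge1}\sup_i8^{i/2}2^{-3(J+i+l)/2}\le C2^{-3J/2}.
\]
Altogether $s_{2k}(bK)\le Ck^{-3/(2d)}$. Moreover, $\|bK\|\le C$ by the case $J=0$.
\end{proof}

The matching lower bound comes from test functions.

\begin{lemma}\label{le.lower}
Let $\beta\in L^1(\Sigma)$ be real and let $I<\int\beta_+^{d/3}d\sigma$. For all
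small $s>0$ there is a subspace of $L^2(\Omega)$ of dimension at least
$cIs^{-d/3}$ whose non-zero elements $f$ satisfy $Kf\in L^\infty(\Sigma)$ and
$\int\beta|Kf|^2d\sigma>s\|f\|^2$. The constant $c$ does not depend on $\beta$,
$I$ or $\mu$.
\end{lemma}

\begin{proof}
By the theorems of Lebesgue and Egorov there are finitely many disjoint compact
sets $\Sigma_l\subset\Sigma$ and numbers $t_l>0$ such that $\beta\ge t_l$ on
$\Sigma_l$, $\sum_lt_l^{d/3}\sigma(\Sigma_l)>I$, and
$r^{-d}\int_{B(z,r)}|\beta-\beta(z)|\,d\sigma\to0$ uniformly in $z\in\Sigma_l$. For
$z\in\Sigma_l$ and small $r$, Lemma~\ref{le.cutoff} gives
\[
  \int\beta|\tau\phi_{z,r}|^2d\sigma\ge ct_lr^d\ge c_1t_lr^3\|H\phi_{z,r}\|^2 .
\]
Define $r_l$ by $c_1t_lr_l^3=2s$ and choose a maximal $3r_l$-separated subset of
$\Sigma_l$. It has at least $c\sigma(\Sigma_l)r_l^{-d}$ points. For small $s$ the
functions $\phi_{z,r_l}$ belonging to all these points have disjoint supports. The
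span of the functions $H\phi_{z,r_l}$ is the required subspace.
\end{proof}

\subsection{Krein-type inequalities}

Let $\beta$ be admissible, choose $\mu$ as in \eqref{adm}, and put
$D_\beta=H^{-1}-H_\beta^{-1}$. This operator is monotone increasing in $\beta$. If
$\beta_+$ is not form bounded, $H_\beta^{-1}$ cannot be expanded in powers of
$\beta$, but the following inequalities suffice.

\begin{lemma}\label{le.krein}
Let $M>0$ and $\zeta_M=(\beta_--M)_+$. There is a self-adjoint operator $Z_M$ with
$s_k(Z_M)\le CM^2k^{-4/d}$ such that
\begin{equation}\label{sandwich}
  \int(\beta_M-C_\theta\zeta_M)|Kf|^2d\sigma-(Z_Mf,f)\le(D_\beta f,f)
  \le\int\beta|Kf|^2d\sigma
\end{equation}
whenever $|\beta|^{1/2}Kf\in L^2(\Sigma)$. The constants depend on $\beta$ only
through $\theta$ and $\mu$. If $\beta\in L^\Phi(\Sigma)$, then
\begin{equation}\label{linear}
  D_\beta-X[\beta]\in\So{3/d}.
\end{equation}
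\end{lemma}

\begin{proof}
The number $(H_\beta^{-1}f,f)$ is the supremum of
$2\operatorname{Re}(f,u)-\frh[u]-\int\beta|\tau u|^2$ over the form domain. The
choice $u=H^{-1}f$ gives the upper bound.

For the lower bound we may, by monotonicity, replace $\beta$ with
$\min\{\beta,M\}=\beta_M-\zeta_M$. Let $T_1=S^*\beta_MS$, let $T_2$ be the operator
with the form $\int\zeta_M|Sf|^2$, and put $T=T_1-T_2$. By \eqref{adm} we have
$T\ge-\theta$ and $0\le T_2\le1$. Then $D_\beta=H^{-1/2}(1-(1+T)^{-1})H^{-1/2}$ and
\[
  1-(1+T)^{-1}=T-T(1+T)^{-1}T\ge T-\frac{2}{1-\theta}\,(T_1^2+T_2).
\]
This proves \eqref{sandwich} with $C_\theta=1+2/(1-\theta)$ and
$Z_M=2(1-\theta)^{-1}K^*\beta_MSS^*\beta_MK$. The bound for $Z_M$ follows from
Corollary~\ref{co.trace}.

If $\beta\in L^\Phi(\Sigma)$, then \eqref{sandwich} yields
$0\le X[\beta]-D_\beta\le X[\beta-\beta_M+C_\theta\zeta_M]+Z_M$. Since
$\zeta_M\le|\beta-\beta_M|$, Proposition~\ref{pr.cwikel} gives
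\[
  \limsup_{k\to\infty}k^{3/d}s_k(X[\beta]-D_\beta)\le C\|\beta-\beta_M\|_\Phi .
\]
The right-hand side tends to zero as $M\to\infty$.
\end{proof}

\section{Spectral estimates and asymptotics for resolvent differences}

For realizations $A_1,A_2$ we write
\[
  \Delta(A_1,A_2)=(A_1-\lambda)^{-1}-(A_2-\lambda)^{-1},
\]
where $\lambda$ is any point of both resolvent sets. In statements about $N_\pm$
it is understood that $\lambda$ is real. By Lemma~\ref{le.reduce} it is enough to
prove each of the results below for $V=\mu$ and $\lambda=0$, with a suitable $\mu$.

\subsection{Spectral estimates on bounded and exterior domains}\label{4.1}

Only Assumption~\ref{as1} is needed in this subsection. The first theorem extends
the estimates of \cite[Section~4.2]{BLL} to rough data.

\begin{theorem}\label{th.nonlocal}
Let $\Theta$ be a self-adjoint relation in $L^2(\Sigma)$ with
$0\notin\sigma_{\rm ess}(\Theta)$. Then
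\[
  \Delta(\AN,A_\Theta)\in\Sw{3/d},\qquad\Delta(\AN,\AD)\in\Sw{2/d}.
\]
If $\Theta_1,\Theta_2$ are two such relations and the associated operators satisfy
$B_1-B_2\in\Sw r$, then $\Delta(A_{\Theta_1},A_{\Theta_2})\in\Sw{r+3/d}$.
\end{theorem}

\begin{proof}
The assertion about $\AD$ is contained in Corollary~\ref{co.trace}. Since $\tau$ is
compact, we can choose $\mu$ so large that $G=SS^*$ satisfies $\|G\|\|B\|<1$. If
$\ker\Theta=\{0\}$, then
\[
  H_\Theta^{-1}=H^{-1/2}(1-S^*BS)^{-1}H^{-1/2}=H^{-1}+K^*B(1-GB)^{-1}K .
\]
In general the form is restricted to a closed subspace of finite codimension,
which changes the inverse by an operator of finite rank. Both remaining assertions
now follow from $K\in\Sw{3/(2d)}$ and the identity
\[
  B_1(1-GB_1)^{-1}-B_2(1-GB_2)^{-1}=(1-B_1G)^{-1}(B_1-B_2)(1-GB_2)^{-1}.\qedhere
\]
\end{proof}

The next theorem is the main result on Robin conditions.

\begin{theorem}\label{th.robin}
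Let $\beta$ be admissible.
\begin{itemize}
\item[(i)] If $\beta\in L^\Phi(\Sigma)$, then $\Delta(\AN,A_\beta)\in\Sw{3/d}$.
Moreover, with $c>0$ independent of $\beta$,
\[
  \liminf_{s\to0}s^{d/3}N_\pm\bigl(s;\Delta(\AN,A_\beta)\bigr)
  \ge c\int_\Sigma\beta_\pm^{d/3}d\sigma .
\]
\item[(ii)] If $\Delta(\AN,A_\beta)\in\Sw{3/d}$, then $\beta\in L^{d/3}(\Sigma)$.
\end{itemize}
In particular, for $n\ge5$ the estimate \eqref{main} holds if and only if
$\beta\in L^{(n-1)/3}(\Sigma)$.
\end{theorem}

\begin{proof}
(i) Combine \eqref{linear} with Proposition~\ref{pr.cwikel} and with
Lemma~\ref{le.lower} for $\pm\beta$.

(ii) The function $\beta_M-C_\theta\zeta_M$ is integrable and has positive part
$\min\{\beta_+,M\}$. Lemma~\ref{le.lower} and the first inequality in
\eqref{sandwich} give
\[
  c\int\min\{\beta_+,M\}^{d/3}d\sigma
  \le\liminf_{s\to0}s^{d/3}N_+(s;D_\beta+Z_M)
  =\liminf_{s\to0}s^{d/3}N_+(s;D_\beta).
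\]
The right-hand side is finite and independent of $M$, so $\beta_+\in L^{d/3}$. If
$d\le3$, then $\beta_-\in L^1\subset L^{d/3}$. If $d>3$, we now know that
$\beta\in L^1$. Lemma~\ref{le.lower} for $-\beta$ and the second inequality in
\eqref{sandwich} then give
$c\int\beta_-^{d/3}\le\liminf s^{d/3}N_-(s;D_\beta)<\infty$.
\end{proof}

The function $\Phi$ is optimal for every domain and every operator under
consideration.

\begin{theorem}\label{th.optimal}
Let $\Psi\colon[0,\infty)\to[0,\infty)$ be a Borel function with $\Psi(0)=0$ and
$\liminf_{t\to\infty}\Psi(t)/\Phi(t)=0$. Then there is a function $\beta\ge0$ with
$\int\Psi(\beta)\,d\sigma<\infty$ and $\Delta(\AN,A_\beta)\notin\Sw{3/d}$. In
particular, $\beta\in L^{(n-1)/3}(\Sigma)$ does not imply \eqref{main} for $n\le4$.
\end{theorem}

\begin{proof}
Let $\mu=1$ and $l\in\NN$. Choose $M\ge16^l$ with $\Psi(M)\le4^{-l}\Phi(M)$, and
then $J\in\NN$ with $2^{-Jd}\asymp2^l/\Phi(M)$. For small $L>0$ take a maximal
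$3L$-separated set $z_1,\dots,z_m$ in $\Sigma$, so that $m\asymp L^{-d}$. Put
\[
  G_l=\Sigma\cap\bigcup_{i=1}^mB(z_i,2^{-J}L),\qquad\beta^{(l)}=M\one_{G_l}.
\]
Then $\sigma(G_l)\asymp2^{-Jd}$, whence $\sigma(G_l)\le C2^{-l}$ and
$\int\Psi(\beta^{(l)})\le C2^{-l}$. Whatever $L=L(l)$ is chosen, almost every point
lies in only finitely many $G_l$. Hence $\beta=\sup_l\beta^{(l)}$ is finite a.e.\
and $\int\Psi(\beta)\le\sum_l\int\Psi(\beta^{(l)})<\infty$.

If $n\ge5$, then $\int\beta^{d/3}\ge\Phi(M)\sigma(G_l)\ge c2^l$ for all $l$, and
Theorem~\ref{th.robin}(ii) finishes the proof.

If $n\le3$, let $\phi_i=\phi_{z_i,L}$ and $\kappa=1$. If $n=4$, let
\[
  \phi_i=\frac1J\sum_{j=0}^{J-1}\phi_{z_i,2^{-j}L},\qquad\kappa=J .
\]
In the second case the functions $A_0\phi_{z_i,2^{-j}L}$ live on disjoint annuli
and have bounded norms. In both cases, therefore,
$\|H\phi_i\|^2\le CL^{n-4}/\kappa$ for small $L$, and $\phi_i=1$ on
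$\Omega\cap B(z_i,2^{-J}L)$. Testing with the span of the $H\phi_i$ gives
\[
  s_m\bigl(X[\beta^{(l)}]\bigr)\ge c\kappa M2^{-Jd}L^3\ge c2^lm^{-3/d}.
\]
For $n=4$ we used here that $2^{3J}\ge cM^{3/4}$, so that $J\ge c\log(e+M)$. By
\eqref{sandwich} we have $X[\beta^{(l)}]\le D_{\beta^{(l)}}+Z_M$, where the bound
for $Z_M$ does not depend on $L$. With $k=\lfloor m/2\rfloor$ it follows that
\[
  k^{3/d}s_k(D_{\beta^{(l)}})\ge c2^l-CM^2k^{-1/d}.
\]
Fix $L$ so small that the right-hand side exceeds $c2^{l-1}$. Since
$D_\beta\ge D_{\beta^{(l)}}\ge0$ for all $l$, we conclude that
$D_\beta\notin\Sw{3/d}$.
\end{proof}

\subsection{Weyl asymptotics}\label{4.2}

In this subsection we add the following hypothesis.

\begin{assumption}\label{as2}
Up to a $\sigma$-null set, $\Sigma$ is covered by countably many Lipschitz images
of $\RR^d$. For $\sigma$-a.e.\ $z\in\Sigma$ there is a matrix $a(z)$ such that
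\[
  \lim_{r\to0}r^{-n}\int_{\Omega\cap B(z,r)}|a(x)-a(z)|\,dx=0 .
\]
\end{assumption}

For $z\in\Sigma$ and $0<h\le1$ let $\Omega^h=(\Omega-z)/h$, let $\sigma^h$ be the
Hausdorff measure on $\partial\Omega^h$, and put
\[
  p^h_t(x,y)=h^np_{h^2t}(z+hx,z+hy).
\]
Define $p_t^{{\rm D},h}$ in the same way. The bounds \eqref{gauss},
\eqref{hoelder} and \eqref{schur} are invariant under this scaling. For a.e.\ $z$
the measures $\sigma^h$ converge vaguely to the Lebesgue measure on a hyperplane
$\Sigma^0=\nu^\perp$, $|\nu|=1$; see \cite[Theorem~2.83]{AFP}. By
Assumption~\ref{as1}(ii), $\partial\Omega^h\to\Sigma^0$ locally in Hausdorff
distance. We set
\[
  a_\nu(z)=\langle a(z)\nu,\nu\rangle,\qquad
  d\sigma_a=\Bigl(\frac{a_\nu}{\det a}\Bigr)^{1/2}d\sigma .
\]

\begin{lemma}\label{le.blowup}
For a.e.\ $z$ the sign of $\nu$ can be chosen so that
$\one_{\Omega^h}\to\one_{\Omega^0}$ locally uniformly off $\Sigma^0$, where
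$\Omega^0=\{x\colon\langle x,\nu\rangle>0\}$. Let $p^0_t$ and $p^{{\rm D},0}_t$ be
the Neumann and Dirichlet heat kernels of $-\operatorname{div}a(z)\nabla$ in
$\Omega^0$, with $p_t^0$ extended continuously to $\RR^n\times\RR^n$. Then, for
$t,R>0$,
\[
  \sup\bigl\{|p^h_t(x,y)-p^0_t(x,y)|\colon x,y\in\ov{\Omega^h}\cap B(0,R)\bigr\}\to0,
\]
and $p_t^{{\rm D},h}\to p_t^{{\rm D},0}$ pointwise in $\Omega^0\times\Omega^0$.
\end{lemma}

\begin{proof}
For small $t_0$ the two segments $\{z\pm t\nu\colon0<t<t_0\}$ miss $\Sigma$, so
each lies in $\Omega$ or outside $\ov\Omega$. For small $h$, a compact subset of
either open half-space bounded by $\Sigma^0$ lies in $\Omega^h$ or outside
$\ov{\Omega^h}$ accordingly. The segments are not both outside, because
$|\Omega\cap B(z,r)|\ge cr^n$. Suppose both were inside. A curve from $z+h\nu$ to
$z-h\nu$ as in Assumption~\ref{as1}(i) would meet $z+\Sigma^0$ in a point $w$ with
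$|w-z|\le Ch$ and $\rho(w)\ge ch$. This contradicts
$\partial\Omega^h\to\Sigma^0$, and the first assertion follows.

Let $H^h$ be the rescaled Neumann or Dirichlet operator in $\Omega^h$. It has
coefficients $a(z+hx)$ and potential $h^2\mu$. Let $H^0$ be the corresponding
operator in $\Omega^0$, with coefficients $a(z)$ and no potential. Take
$f\in C_0^\infty(\Omega^0)$ and $\zeta>0$, and put $u_h=(H^h+\zeta)^{-1}f$.
Extended by zero, $u_h$ and $\nabla u_h$ are bounded in $L^2(\RR^n)$. Any weak
limit point $(u,U)$ vanishes outside $\Omega^0$ and satisfies $U=\nabla u$ in
$\Omega^0$. In the Dirichlet case $U=\nabla u$ in $\RR^n$, so that
$u\in H_0^1(\Omega^0)$.

By Assumption~\ref{as2}, $\one_{\Omega^h}a(z+h\,\cdot)\to\one_{\Omega^0}a(z)$ in
$L^2_{\rm loc}$. We can therefore pass to the limit in the weak equation, with test
functions in $C_0^\infty(\RR^n)$ or $C_0^\infty(\Omega^0)$, respectively. This
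gives $u=(H^0+\zeta)^{-1}f$. Hence
$((H^h+\zeta)^{-1}f,f)\to((H^0+\zeta)^{-1}f,f)$ for all $\zeta>0$.

The functions $x\mapsto(x+\zeta)^{-1}$ span a dense subspace of the continuous
functions on $[0,\infty)$ that vanish at infinity. With polarization we obtain
$(e^{-tH^h}f,g)\to(e^{-tH^0}f,g)$ for $f,g\in C_0^\infty(\Omega^0)$. The kernels are
equicontinuous in the interior, so they converge pointwise in
$\Omega^0\times\Omega^0$. In the Neumann case \eqref{hoelder} gives equicontinuity
up to the boundary, and thus the uniform convergence.
\end{proof}

The limit operators are explicit. Write $x=x'+r\,a(z)\nu/\sqrt{a_\nu}$ with
$x'\in\Sigma^0$ and $r>0$. Then $dx=\sqrt{a_\nu}\,dx'\,dr$, and the Fourier
transform in $x'$ turns $-\operatorname{div}a(z)\nabla$ into
$Q(\xi)-\partial_r^2$. Here $Q$ is the quadratic form dual to the restriction of
$a(z)^{-1}$ to $\Sigma^0$, and $\det Q=\det a(z)/a_\nu$. The Neumann condition
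becomes $\partial_ru=0$. On $\Sigma^0\times\Sigma^0$ the kernel $p^0_t$ is twice
the free heat kernel, and it is a convolution kernel with Fourier transform
\begin{equation}\label{symbol}
  (\pi ta_\nu)^{-1/2}e^{-tQ(\xi)} .
\end{equation}

\begin{theorem}\label{th.weyl}
Let Assumptions~\ref{as1} and~\ref{as2} hold.
\begin{itemize}
\item[(i)] If $\beta_1,\beta_2\in L^\Phi(\Sigma)$ are admissible, then
\[
  \lim_{s\to0}s^{d/3}N_\pm\bigl(s;\Delta(A_{\beta_1},A_{\beta_2})\bigr)
  =c_d\int_\Sigma\Bigl(\frac{(\beta_2-\beta_1)_\pm}{2\sqrt{a_\nu}}\Bigr)^{d/3}
  d\sigma_a .
\]
For arbitrary $\lambda$ the same formula holds with $N$ and $|\beta_2-\beta_1|$.
\item[(ii)] We have
\[
  \lim_{s\to0}s^{d/2}N\bigl(s;\Delta(\AN,\AD)\bigr)=2^{-d/2}c_d\,\sigma_a(\Sigma).
\]
Here $\AN$ may be replaced by $A_\Theta$, or by $A_\beta$ with an admissible
$\beta\in L^\Phi(\Sigma)$.
\end{itemize}
\end{theorem}

\begin{proof}
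(i) By \eqref{linear} it suffices to prove the formula for $X=X[\beta]$ with
$\beta=\beta_2-\beta_1$. By Proposition~\ref{pr.cwikel} and \eqref{weyl}, applied
to $X[\beta]=X[\beta_M]+X[\beta-\beta_M]$, we may assume that $\beta$ is bounded.
We use Lemma~\ref{le.tauber} with $\gamma=3$ and
\[
  X_h=K_h^*\beta K_h,\qquad K_h=\tau(H+h^{-2})^{-1}.
\]
Integration of \eqref{schur} gives $\|K_h\|\le Ch^{3/2}$. With the contraction
$U=H(H+h^{-2})^{-1}$ we have $K_h=KU$ and $K-K_h=h^{-2}\tau H^{-2}U$. Thus
\eqref{t1} follows from Corollary~\ref{co.trace}.

The operator $K_hK_h^*$ in $L^2(\Sigma)$ has the kernel
$\int_0^\infty te^{-t/h^2}p_t(x,y)\,dt$. For $m\ge2d$ the operator
$(\beta K_hK_h^*)^m$ is a product of two Hilbert--Schmidt operators, and its trace
equals $\tr X_h^m$. Rescaling about the first integration variable $z$ gives
\[
  h^d\tr(h^{-3}X_h)^m=\int_\Sigma\beta(z)\int_{(0,\infty)^m}
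  I_h(z,t)\prod_{i=1}^mt_ie^{-t_i}\,dt\,d\sigma(z),
\]
where, with $y_0=y_m=0$,
\[
  I_h(z,t)=\int\prod_{i=1}^mp^h_{t_i}(y_{i-1},y_i)
  \prod_{i=1}^{m-1}\beta(z+hy_i)\,d\sigma^h(y_i).
\]
Estimate the factor with the largest $t_i$ by $Ct_i^{-n/2}$, and integrate the
others successively by means of \eqref{schur}. This yields
\[
  |I_h(z,t)|\le C\bigl(\max_it_i\bigr)^{-d/2}\prod_it_i^{-1/2}
  \le C\prod_it_i^{-1/2-d/(2m)},
\]
which is an integrable majorant.

Fix $t$, and let $z$ be a Lebesgue point of $\beta$ at which
Lemma~\ref{le.blowup} holds. By \eqref{gauss} the part of $I_h$ where some
$|y_i|>R$ tends to zero as $R\to\infty$, uniformly in $h$. On bounded sets the
kernels converge uniformly, and $\beta(z+h\,\cdot)\,\sigma^h$ converges vaguely to
$\beta(z)$ times the Lebesgue measure on $\Sigma^0$. Hence, by \eqref{symbol},
\[
  I_h(z,t)\to\beta(z)^{m-1}(2\pi)^{-d}\int_{\RR^d}
  \prod_{i=1}^m(\pi t_ia_\nu)^{-1/2}e^{-t_iQ(\xi)}\,d\xi .
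\]
Finally,
\[
  \int_0^\infty te^{-t}(\pi ta_\nu)^{-1/2}e^{-tQ}\,dt
  =\frac{(1+Q)^{-3/2}}{2\sqrt{a_\nu}} .
\]
Dominated convergence and a linear substitution in $\xi$ now give \eqref{t2} with
$f=\beta/(2\sqrt{a_\nu})$ and $\varkappa=\sigma_a$.

(ii) We use Lemma~\ref{le.tauber} with $\gamma=2$, $X=D_\infty$ and
\[
  X_h=(H+h^{-2})^{-1}-(\HD+h^{-2})^{-1}=UD_\infty U',\qquad
  U'=\HD(\HD+h^{-2})^{-1};
\]
cf.\ \eqref{shift}. Then $0\le X_h\le h^2$ and
$X-X_h=h^{-2}U(H^{-1}D_\infty+D_\infty\HD^{-1}U')$. Since
$D_\infty\HD^{-1}=D_\infty H^{-1}-D_\infty^2$, Corollary~\ref{co.trace} gives
\eqref{t1}.

Let $Y_h=h^{-2}X_h$ and $m\ge2n$. From $s_k(Y_h)\le\min\{1,Ch^{-2}k^{-2/d}\}$ we
get $\tr Y_h^m\le Ch^{-d}$. Moreover, $Y_h=\Pi_{1/h}Y_h$, so \eqref{cacc} implies
\begin{equation}\label{far}
  h^d\tr\bigl(\one_{\{\rho\ge Lh\}}Y_h^m\bigr)\le CL^{-2},\qquad L>0.
\end{equation}
The kernel of $Y_h$ is $\int_0^\infty e^{-t}(p_{h^2t}-p^{\rm D}_{h^2t})\,dt$. Let
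$e_h(x)$ be the diagonal value of its $m$-th iterate. The rescaled differences
$p_t^h-p_t^{{\rm D},h}$ are dominated by the Gaussians in \eqref{gauss}, and
$\int e^{-\sum t_i}(\sum t_i)^{-n/2}dt<\infty$ over $(0,\infty)^m$. Hence
$h^ne_h\le C$. By Lemma~\ref{le.blowup} and dominated convergence,
$h^ne_h(z+hy)\to e^0(y)$ for a.e.\ $z$ and all $y\in\Omega^0$. Here $e^0$ is the
corresponding diagonal value for the half-space; it depends only on
$\langle y,\nu\rangle$.

Choose a continuous function $0\le\psi\le1$ with compact support that equals $1$ on
$B(0,L+1)$. For small $h$, the function
$J_h(x)=h^{-d}\int_\Sigma\psi((x-z')/h)\,d\sigma(z')$ is bounded below on
$\{\rho<Lh\}$, uniformly in $h$. By Fubini's theorem,
\[
  h^d\tr\bigl(\one_{\{\rho<Lh\}}Y_h^m\bigr)
  =\int_\Sigma\int_{\{y\in\Omega^h\colon\rho(z+hy)<Lh\}}
  \frac{h^ne_h(z+hy)\,\psi(y)}{J_h(z+hy)}\,dy\,d\sigma(z).
\]
The integrand is bounded and compactly supported in $y$, and
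$J_h(z+hy)\to\int_{\Sigma^0}\psi(y-y')\,dy'$ for a.e.\ $z$. Integrating first
parallel to $\Sigma^0$, we find that the limit as $h\to0$ is
$\int_\Sigma\int_0^Le^0(s\nu)\,ds\,d\sigma(z)$.

On the half-line, the difference of the Neumann and Dirichlet inverses of
$\kappa^2-\partial_r^2$ has the kernel $\kappa^{-1}e^{-\kappa(r+r')}$. Its only
non-zero eigenvalue is $1/(2\kappa^2)$. Taking $\kappa^2=1+Q(\xi)$ we get
\[
  \int_0^\infty e^0(s\nu)\,ds
  =(2\pi)^{-d}\int_{\RR^d}\bigl(2(1+Q(\xi))\bigr)^{-m}d\xi .
\]
Letting $L\to\infty$ and using \eqref{far}, we obtain \eqref{t2} with $f=1/2$ and
$\varkappa=\sigma_a$. The last assertion follows from Theorems~\ref{th.nonlocal}
and~\ref{th.robin}, since $\Sw{3/d}\subset\So{2/d}$.
\end{proof}

\begin{remark}\label{re.nolimit}
The assumption on $a$ cannot simply be omitted. Let $\Omega$ be the unit ball,
$\beta=1$ and $r_j=2^{-j^2}$. On $\{r_{j+1}<\rho\le r_j\}$ put $a=I$ for even $j$
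and $a=2I$ for odd $j$. Let $h_j=(r_jr_{j+1})^{1/2}$. Along $h=Ch_j$, for any fixed
$C$, Lemma~\ref{le.blowup} holds with $a(z)=I$ if $j$ runs through the even
numbers, and with $a(z)=2I$ if $j$ runs through the odd numbers. For $s=h_j^3$ the
proof of Lemma~\ref{le.tauber} uses only such values of $h$. Hence
$s^{d/3}N(s;\Delta(\AN,A_\beta))$ has two non-zero limit points, whose ratio is
$2^{2d/3}$.
\end{remark}

\subsection{Elliptic operators with $\delta$ and $\delta'$-interactions}\label{4.3}

Let $\RR^n$ be the disjoint union of $\Omega_{\rm i}$, $\Sigma$ and
$\Omega_{\rm e}$, where both domains have boundary $\Sigma$ and satisfy
Assumption~\ref{as1}. Let $A_{\rm free}$ be the operator of the form $\fra$ on
$H^1(\RR^n)$. Let $\AN$ and $\AD$ now denote the orthogonal sums of the Neumann and
of the Dirichlet operators. We define $A_{\delta,\beta}$ and $A_{\delta',\beta}$ as
$A_\beta$ was defined, by the form $\fra[u]+\int\beta|\tau u|^2d\sigma$, where
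\begin{align*}
  \delta:&\quad u\in H^1(\RR^n), && \tau u=u|_\Sigma,\\
  \delta':&\quad u\in H^1(\Omega_{\rm i})\oplus H^1(\Omega_{\rm e}), &&
  \tau u=u_{\rm e}|_\Sigma-u_{\rm i}|_\Sigma .
\end{align*}
Admissibility refers to the respective space and trace. In the convention of
\cite{BLL} the strengths of the interactions are $-\beta$ and $-1/\beta$.

\begin{theorem}\label{th.delta}
\textup{(i)} Theorems~\ref{th.robin} and~\ref{th.optimal} hold for the pairs
$(A_{\rm free},A_{\delta,\beta})$ and $(\AN,A_{\delta',\beta})$.

\textup{(ii)} For admissible $\beta\in L^\Phi(\Sigma)$, the resolvent difference
of any two of $\AN$, $A_{\delta',\beta}$, $A_{\rm free}$, $A_{\delta,\beta}$, $\AD$
belongs to $\Sw{2/d}$.

\textup{(iii)} If Assumption~\ref{as2} holds in both domains with the same boundary
values $a(z)$, then Theorem~\ref{th.weyl}\textup{(i)} holds with $2\sqrt{a_\nu}$
replaced by $4\sqrt{a_\nu}$ for $\delta$-interactions and by $\sqrt{a_\nu}$ for
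$\delta'$-interactions.
\end{theorem}

\begin{proof}
Take for $H$ the operator $A_{\rm free}$ or $\AN$, respectively, with $V=\mu$.

(i) Lemma~\ref{le.reduce} holds on $\Omega_{\rm i}\cup\Omega_{\rm e}$ with the same
proof. The estimates for $\tau E_j$ in Lemma~\ref{le.pieces} use only that the
kernels of $e^{-tH}$ and $\tau e^{-tH}$ are bounded in modulus by the right-hand
side of \eqref{gauss}. In the $\delta$-case this is Aronson's bound \cite{Ar}, and
in the $\delta'$-case it is \eqref{gauss} for the two domains. The functions of
Lemma~\ref{le.cutoff} are constructed on $\RR^n$ in the $\delta$-case. In the
$\delta'$-case they are constructed on $\Omega_{\rm e}$ and extended by zero.
Proposition~\ref{pr.cwikel}, Lemmas~\ref{le.lower} and~\ref{le.krein}, and the two
theorems were derived from these facts alone.

(ii) For $V=\mu$ the inclusions of the form domains give
$0\le\AN^{-1}-A_{\rm free}^{-1}\le\AN^{-1}-\AD^{-1}$. Now apply
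Theorem~\ref{th.nonlocal} in both domains, together with (i).

(iii) In the proof of Theorem~\ref{th.weyl}(i), the restriction of $p_t$ to
$\Sigma\times\Sigma$ is replaced by that of the heat kernel on $\RR^n$ in the
$\delta$-case, and by the sum of the two Neumann kernels in the $\delta'$-case. The
convergence proof in Lemma~\ref{le.blowup} also applies with
$\Omega^h=\Omega^0=\RR^n$. The limit kernel on $\Sigma^0$ is therefore the free
heat kernel in the first case and four times that kernel in the second. Thus
\eqref{symbol} is multiplied by $1/2$ and by $2$, respectively.
\end{proof}

\end{document}
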